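\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\begin{document}
\title{The sharp minimum degree bound for Hamiltonian graphs with no $(n-2)$-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1984, H\"aggkvist asked for Hamiltonian graphs of order $n$ that have large minimum degree but no $(n-2)$-cycle. Zhan recently constructed them with minimum degree $d$ for all $n\ge 15d-14,$ and he excluded all the lengths $n-1,\dots,n-k$ for $n\ge (d-1)(k^2+O(k)).$ We prove three results.
(1) For large $n,$ the largest minimum degree of a Hamiltonian graph of order $n$ with no $(n-2)$-cycle is exactly $\lceil n/15\rceil.$
(2) For every $d\ge3,$ the lengths $n-1,\dots,n-k$ can already be excluded for $n\ge(d-1)(\frac34k^2+O(k^{5/3})).$
(3) For fixed $k\ge2$ and large $d,$ excluding them requires $n>\frac12k^2d.$
\end{abstract}

\section{Introduction}

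Our graphs are finite and, unless stated otherwise, simple; undefined terms are as in [2]. We write $|G|$ for the order of a graph $G,$ $\delta(G)$ for its minimum degree, and $N(v)$ for the neighborhood of a vertex $v.$ If $v$ lies on an oriented path or cycle, then $v+a$ and $v-a$ are the vertices $a$ steps after and before $v.$

A large Hamiltonian graph of order $n$ with minimum degree above $2n/5$ is pancyclic or bipartite [1]. Bipartite graphs have no $(n-1)$-cycle when they are Hamiltonian, but it is harder to avoid the length $n-2.$ The following problem goes back to H\"aggkvist in 1984; see [9].

{\bf Problem 1.} How large can the minimum degree of a Hamiltonian graph of order $n$ be if the graph has no $(n-2)$-cycle?

Following Zhan [9], for $d\ge 3$ let $f(d)$ be the least integer such that Hamiltonian graphs with minimum degree $d$ and no $(n-2)$-cycle exist for all orders $n\ge f(d).$ Define $g(d,k)$ in the same way, with all of the lengths $n-1,\dots,n-k$ forbidden. Zhan proved that
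\[
f(d)\le 15d-14\qquad\text{and}\qquad g(d,k)\le (k+1)[(d-1)(k+3)+1], \eqno(1)
\]
and left the values of both functions open. We settle Problem 1 for all large $n,$ lower the second bound in (1) by a constant factor for large $k,$ and show that the new bound has the right order of magnitude.

{\bf Theorem 1.} {\it There is an integer $n_0$ such that every Hamiltonian graph of order $n\ge n_0$ and minimum degree $d$ with no $(n-2)$-cycle satisfies $n\ge 15d-14.$ If the graph has no $(n-1)$-cycle either, then $n\ge 15d-12.$}

{\bf Theorem 2.} {\it There is an absolute constant $c$ such that for all integers $d\ge3,$ $k\ge1$ and $n\ge(d-1)(\frac34k^2+ck^{5/3}),$ some Hamiltonian graph of order $n$ and minimum degree $d$ has no $(n-s)$-cycle with $1\le s\le k.$}

{\bf Theorem 3.} {\it Fix $k\ge2.$ If a Hamiltonian graph $G$ of order $n$ has no $(n-s)$-cycle with $1\le s\le k,$ then, as $n\to\infty,$}
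\[
\delta(G)\le\Big(\frac{2}{(k+1)(k+5)}+o(1)\Big)n.
\]

By Theorem 1 and (1), the answer to Problem 1 is $\lceil n/15\rceil$ for large $n,$ and
\[
f(d)=15d-14,\qquad g(d,2)=15d-12
\]
for large $d.$ Some condition on $n$ is needed, since [9] gives an example with $d=3$ and $n=19.$ We do not estimate $n_0.$ Theorems 2 and 3 show that for $d$ large in terms of $k\ge 2,$ the ratio $g(d,k)/(dk^2)$ lies between $1/2$ and $3/4+O(k^{-1/3}).$ We have not closed this gap.

Several ideas come from earlier work. Lemma 5 merges cycles by a switching argument of the kind Kotzig [5] used for Euler tours. Lemma 6 combines the usual proof of Sperner's lemma with a parity argument in the spirit of Thomason [6] and Thomassen [7]. In Theorem 2, the scheme of paths joined to classes of an independent set and the counting of tokens are Zhan's [9]. The new ingredient there is a device that disconnects some of the $2$-regular subgraphs which the count allows.

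Section 2 contains the proofs, and Section 3 lists the questions that remain.

\section{Proofs of the main results}

For Theorems 1 and 3 we first pass to a bounded sample of the graph. A {\it pattern} $H$ consists of disjoint oriented paths $W_1,\dots,W_w$ of equal order, where $w\ge3,$ together with some edges between different paths. We call the paths {\it windows} and these edges {\it chords.}

To form a {\it blow-up} of $H,$ list one or more copies of $W_1,$ then one or more copies of $W_2,$ and so on. Join the last vertex of each copy to the first vertex of the next copy, cyclically, by an edge called a {\it link.} This gives the {\it basic cycle.} Then, for each chord $xy,$ join all copies of $x$ to all copies of $y.$ A link may be parallel to one of these edges.

A {\it factor} is a $2$-regular subgraph of a blow-up that contains all the links, and its {\it deficiency} is the number of vertices it misses. We say that $H$ {\it realizes} $a$ if some blow-up has a connected factor of deficiency $a.$ A link {\it belongs to} a window $W$ if it is incident with a copy of $W.$ New copies of $W$ can be inserted into such a link, and every factor extends through them with the same deficiency.

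{\bf Lemma 4.} {\it Let $k\ge2$ and $\varepsilon>0,$ and let $G$ be a graph of sufficiently large order $n$ with an oriented Hamilton cycle $C.$ Assign at most three subsets of $V(G)$ to each ordered triple of vertices. Then there is a pattern $H,$ whose windows are at least $1/\varepsilon$ subpaths of $C$ of order at least $(k+5)/\varepsilon$ and whose chords are all the edges of $G$ between different windows, such that

{\rm (i)} if $H$ realizes $a\le k,$ then $G$ has an $(n-a)$-cycle;

{\rm (ii)} $\big|\,|U\cap V(H)|/|H|-|U|/n\,\big|\le\varepsilon$ for each set $U$ assigned to a triple of vertices of $H.$}

{\bf Proof.} Put $L=\lceil(k+5)/\varepsilon\rceil,$ and take $R=\lfloor n/L\rfloor$ disjoint subpaths of $C$ of order $L,$ numbered along $C.$ Any $w$ of them determine a pattern. Choose $w$ of them independently at random. Fix three of the $wL$ places in the sample and condition on the subpaths containing them. By Hoeffding's inequality, (ii) fails for this triple with probability exponentially small in $w.$ There are $(wL)^3$ triples, and a subpath is repeated with probability $o(1).$ So we can fix $w\ge\max(3,1/\varepsilon)$ such that, for large $n,$ at least half of the $w$-sets satisfy (ii).

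There are finitely many patterns with these $w$ and $L.$ Hence there is a $t$ such that whenever one of them realizes some $a\le k,$ it does so with at most $t$ copies of each window. Also, $\Omega(R^w)$ of the $w$-sets satisfying (ii) determine the same pattern $H.$ Divide $\{1,\dots,R\}$ into a large constant number of nearly equal intervals. Then some $w$ of the intervals have the property that $\Omega(R^w)$ of these $w$-sets have one element in each.

By a theorem of Erd\H{o}s [3], a $w$-uniform hypergraph with $R$ vertices and $\Omega(R^w)$ edges contains, for large $R,$ a complete $w$-partite hypergraph with parts of size $t.$ Here the parts lie in the $w$ intervals, one in each. Thus $G$ contains each blow-up of $H$ with at most $t$ copies of each window, with the links replaced by the subpaths of $C$ between consecutive copies. This gives (i). \hfill$\Box$

A vertex of $H$ is {\it inner} if it has distance at least $k+5$ from both ends of its window. Let $N^*(x)$ be the set of inner vertices joined to $x$ by chords. We always assign $N(u_1)$ to the triple $(u_1,u_2,u_3).$ Then
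\[
|N^*(x)|\ge(\delta(G)/n-4\varepsilon)|H|\qquad\text{for all }x\in V(H). \eqno(2)
\]
In Lemmas 5--7 we assume only that every $N^*(x)$ is nonempty.

Let $D$ be the digraph on the inner vertices in which $y\to z$ if $z\in N^*(y-1)\cup N^*(y+1).$ The strong components $T_1,\dots,T_r$ of $D$ that no arc leaves are the {\it sinks.} Note that $N^*(y\pm1)\subseteq T_j$ for $y\in T_j.$ Let $c(x)$ be the nonempty set of all $j$ such that $T_j$ is reachable in $D$ from $N^*(x).$ A window is {\it flexible} if it meets a directed cycle of $D.$ In particular, every window that meets a sink is flexible.

A {\it cut} $(y,x)$ is a subpath of a window with distinct ends $y$ and $x,$ in either order. Its {\it cost} is its number of internal vertices. To {\it remove} it is to delete its edges and internal vertices. A {\it circuit} is a cyclic sequence of cuts $(y_1,x_1),\dots,(y_p,x_p)$ in which each $x_iy_{i+1}$ is a chord; its cost is the sum of their costs. An arc of $D$ amounts to a cut of cost $0$ followed by a chord.

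{\bf Lemma 5.} {\it {\rm (i)} If $H$ has a circuit of cost $a,$ then $H$ realizes $2a.$

{\rm (ii)} Take circuits of total cost $a,$ and place each of their cuts in its own copy of its window. Form a factor $F$ by removing these cuts from the basic cycle and adding the chords of the circuits. Suppose that $F$ becomes connected when we join the two ends of each cut lying in a flexible window. Then $H$ realizes $a.$ In particular, $H$ realizes the cost of any circuit whose cuts all lie in flexible windows.}

{\bf Proof.} Take any factor, a circuit $(y_1,x_1),\dots,(y_p,x_p)$ of cost $a',$ and for each $i$ a link $e_i$ belonging to the window of $(y_i,x_i).$ Insert two consecutive new copies of this window into $e_i$ and remove the cut from both. Join the two copies of $x_i$ to the two copies of $y_{i+1}$ by a perfect matching $M_i.$ We obtain a factor whose deficiency is larger by $2a'.$

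Choose the matchings so that this factor has as few cycles as possible. The two edges of $M_i$ lie on one cycle, as otherwise the other choice of $M_i$ would merge two cycles. The path between the two removed copies of $(y_i,x_i)$ joins an edge of $M_{i-1}$ to an edge of $M_i.$ So all the matchings lie on one cycle. Thus the cycles through $e_1,\dots,e_p$ have been merged, and the other cycles are unchanged. Applied to the basic cycle, this proves (i).

For (ii), consider a removed cut in a flexible window $W.$ Each of its ends is joined in $F,$ along its copy of $W,$ to a link belonging to $W.$ A directed cycle of $D$ meeting $W,$ traversed twice, gives a circuit of cost $0$ with at least two cuts in $W.$ Apply the operation to this circuit, using those two links for two such cuts. The ends of the removed cut now lie on one cycle, and the deficiency is still $a.$ After this is done for every cut in a flexible window, the factor is connected. \hfill$\Box$

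{\bf Lemma 6.} {\it For each $j$ let $(y_j,x_j)$ be a cut of cost $1$ with $y_j\in T_j.$ Then there are a nonempty set $J\subseteq\{1,\dots,r\}$ and a permutation $\sigma$ of $J$ such that $\sigma(j)\in c(x_j)$ for all $j\in J,$ and $H$ realizes $|J|.$}

{\bf Proof.} A {\it plan} for $z$ is a finite rooted tree whose nodes are labeled by inner vertices, the root by $z,$ such that each node, with label $v$ say, is of one of three kinds:
\begin{itemize}
\item it is a leaf, and $v\in\{y_1,\dots,y_r\};$
\item it has one child, labeled by an out-neighbor of $v$ in $D,$ and the window of $v$ is flexible;
\item it has two children, labeled by a vertex of $N^*(v-1)$ and a vertex of $N^*(v+1).$
\end{itemize}
Each step from a node to a child specifies a cut $(v,v\pm1)$ followed by a chord.

Every inner vertex has a plan. Otherwise let $Y$ be the set of those that have none. Each vertex of $Y$ has an out-neighbor in $Y.$ So if $K$ is a strong component of $D[Y]$ that no arc of $D[Y]$ leaves, all vertices of $K$ lie in flexible windows. They therefore have no out-neighbors outside $Y,$ and $K$ is a sink. But then $K$ contains some $y_j,$ which has a plan with one node.

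For each $j$ fix a plan $\Pi_j$ for a vertex of $N^*(x_j).$ Take a blow-up that reserves a separate copy of the relevant window for each cut $(y_j,x_j)$ and for each non-leaf node of each plan. Delete one link from the basic cycle, and attach a new pendant vertex $p_j$ to the reserved copy of $y_j,$ for each $j.$ This gives a tree $P.$

Let $\nu=(\nu_1,\dots,\nu_r),$ where $\nu_j$ is a node of $\Pi_j$ or the symbol $*.$ We change $P$ into a graph $P(\nu)$ as follows. For each $j$ with $\nu_j\ne *,$ walk from the root of $\Pi_j$ to $\nu_j,$ keeping a current vertex which is initially $p_j.$ On leaving a node with two children by the cut $(v,v'),$ join the current vertex to $v,$ delete $vv',$ and make $v'$ current. On leaving a node with one child, do nothing. Put $\chi(\nu)=1$ if $P(\nu)$ is a tree, and $\chi(\nu)=0$ otherwise.

Fix all coordinates except the $j$th. The graphs belonging to a node with two children and to these children arise from a single graph by deleting one of the three edges at $v.$ That graph has as many edges as vertices. If it is connected, then its unique cycle uses zero or two edges at $v.$ So zero or two of the three graphs are trees. It follows that, modulo $2,$ the value of $\chi$ at each non-leaf node is the sum of its values at the children. The root and $*$ give the same graph. Hence
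\[
\sum_{\nu_j\text{ is $*$ or a leaf}}\chi(\nu)\equiv0\pmod2. \eqno(3)
\]

Now consider only those $\nu$ with $\chi(\nu)=1$ in which each coordinate is $*$ or a leaf. Give coordinate $j$ the color $j$ if $\nu_j=*,$ and the color $i$ if $\nu_j$ is a leaf labeled $y_i.$ Count the pairs $(\nu,j)$ for which the coordinates other than $j$ have exactly the colors $2,\dots,r.$ By (3) their number is even. A given $\nu$ occurs once if its colors are all different, and zero times or twice otherwise. So the number of $\nu$ with all colors different is even. One of them is $(*,\dots,*).$ Take another, and let $J=\{j:\nu_j\ne*\}.$

The colors define a permutation $\sigma$ of $J$ with $\sigma(j)\in c(x_j).$ The cuts $(y_j,x_j)$ for $j\in J,$ together with the walks to the leaves $\nu_j,$ form circuits of total cost $|J|.$ Take the factor they produce and join the ends of each cut in a flexible window. This bridges all the cuts $(y_j,x_j)$ and all cuts at nodes with one child. Each edge added in forming $P(\nu)$ is then represented by a path, with $x_j$ in place of $p_j.$ Since $P(\nu)$ is connected, Lemma 5(ii) applies. \hfill$\Box$

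{\bf Lemma 7.} {\it Suppose that $H$ does not realize $2,$ and let $y\in T_i$ and $y+t\in T_j$ with $t\ge1.$ Then $t\ge4$ and $H$ realizes $2t-4.$ If $i=j,$ then $t\ge5.$}

{\bf Proof.} The cut $(y,y+t+1)$ has cost $t,$ and for $t\ge2$ the cut $(y,y+t-1)$ has cost $t-2.$ Either can be followed by a chord into $T_j$ and a directed walk to any vertex of $T_j.$ The symmetric statement holds for $y+t$ and $T_i.$ By Lemma 5(ii), $H$ realizes $2t,$ and for $t\ge2$ it also realizes $2t-2$ and $2t-4.$ Hence $t\ge4.$ If $i=j,$ then $H$ realizes $t-2,$ so $t\ne4.$ \hfill$\Box$

The next lemma says that a counterexample to Theorem 1 must resemble Zhan's graph. In this lemma and in the proof of Theorem 1, subscripts of sets are read modulo $3.$

{\bf Lemma 8.} {\it Let $\gamma>0,$ and let $G$ be a graph of sufficiently large order $n$ with an oriented Hamilton cycle $C,$ with $\delta(G)\ge n/15,$ and with no $(n-2)$-cycle. Then there are disjoint sets $A_1,A_2,A_3\subseteq V(G)$ with the following properties, where $V_j$ is the set of vertices adjacent to all but at most $\gamma n$ vertices of $A_j.$

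{\rm (a)} Distinct vertices of $A=A_1\cup A_2\cup A_3$ have distance at least $5$ on $C,$ and for each $j$ at least $(1/15-\gamma)n$ vertices $y\in A_j$ have $y+5\in A_j.$

{\rm (b)} If $y\in A_j,$ then $y\pm1\in V_j$ and $y\pm2\in V_{j+1}.$

{\rm (c)} Each vertex of $A_j$ is adjacent to all but at most $\gamma n$ vertices of $\{y\pm1:y\in A_j\}\cup\{y\pm2:y\in A_{j-1}\}.$}

{\bf Proof.} Let $\varepsilon$ be small in terms of $\gamma;$ the constants in $O(\varepsilon)$ are absolute. Write $u\approx v$ if $|N(u)\triangle N(v)|\le\sqrt\varepsilon\,n.$ Let $B(u_1,u_2,u_3)$ be the set of vertices $y$ such that
\[
y,\,y\pm5\in N(u_1),\qquad y\pm1\approx u_1,\qquad y\pm2\approx u_2,
\]
and none of $y\pm1,\dots,y\pm4$ is adjacent to $u_1,u_2$ or $u_3.$ Assign this set, $N(u_1)$ and $N(u_1)\triangle N(u_2)$ to the triple $(u_1,u_2,u_3).$ Lemma 4 with $k=2$ gives a pattern $H$ that does not realize $2.$ By (2), each sink has at least $(1/15-4\varepsilon)|H|$ vertices.

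\medskip
\noindent\textit{There are three sinks.}
Lemma 7 gives $|H|\ge4\sum_j|T_j|,$ so $r\le3.$ By Lemma 5(i) there is no circuit of cost $1,$ so $j\notin c(y\pm2)$ for $y\in T_j.$ Thus the permutation in Lemma 6 has no fixed point. Also $|J|\ne2.$ Hence $r=3,$ and $J=\{1,2,3\}$ for every choice of the cuts.

Suppose that two sink vertices have distance $4$ in a window. By Lemma 7 we may assume that they are $y\in T_1$ and $y+4\in T_2.$ Then $c(y+2)=\{3\}.$ Choosing the cuts $(y,y+2)$ and $(y+4,y+2)$ in Lemma 6 gives $\sigma(1)=\sigma(2)=3,$ which is absurd. So the {\it blocks} $\{y-2,\dots,y+2\}$ centered at the sink vertices are disjoint. Consequently $|T_j|=(1/15+O(\varepsilon))|H|,$ and the blocks cover all but $O(\varepsilon)|H|$ vertices.

\medskip
\noindent\textit{The sinks are cyclically ordered.}
Let $y\in T_j,$ let $x=y\pm2$ be inner, and suppose that $z\in N^*(x)$ lies in the block of $y'\in T_i.$ If $z=y'\pm1,$ then $x\in N^*(z)\subseteq T_i,$ contrary to Lemma 7. If $z=y'\pm2,$ let $x'$ lie between $x$ and $y,$ and $z'$ between $z$ and $y'.$ Take the cuts $(y,x),(z,z'),$ a walk in $T_i$ to $y',$ the cuts $(y',z),(x,x'),$ and a walk in $T_j$ to $y.$ They form a circuit of cost $2$ in flexible windows, contrary to Lemma 5(ii). Hence $z=y'.$

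Write $j\to i$ if $N^*(y\pm2)$ meets $T_i$ for some $y\in T_j$ and some sign. By the last paragraph and (2), every $j$ has an out-neighbor. By Lemma 5 this relation has no loop and no cycle of length $2.$ So we may number the sinks so that its only arcs are $j\to j+1.$ Thus, for $y\in T_j$ with $y\pm2$ inner, the sets $N^*(y\pm1)$ and $N^*(y\pm2)$ differ from $T_j$ and $T_{j+1},$ respectively, in $O(\varepsilon)|H|$ vertices.

If $y\in T_j$ and $y'\in T_{j+1}$ had distance $5,$ the cut of cost $2$ from $y'$ towards $y$ could be followed by a chord into $T_{j+1}.$ This would again give a circuit of cost $2$ in flexible windows. So adjacent blocks have their centers in the same sink, and all but $O(\varepsilon)|H|$ vertices $y\in T_j$ have $y\pm5\in T_j.$

\medskip
\noindent\textit{Return to $G.$}
Choose $y_j\in T_j,$ and put $u_j=y_j+1$ and $B_j=B(u_j,u_{j+1},u_{j+2}).$ By the above and Lemma 4(ii), $B_j$ contains all but $O(\varepsilon)|H|$ vertices of $T_j.$ By Lemma 4(ii) again, the sets $B_j\subseteq N(u_j)$ both have size $(1/15+O(\varepsilon))n,$ and $|N(u_i)\triangle N(u_j)|>n/10$ for $i\ne j.$

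The definition of $B$ now shows that the sets $B_j$ are disjoint, that their vertices have distance at least $5$ from one another, and that all but $O(\varepsilon)n$ vertices $y\in B_j$ have $y+5\in B_j.$ Each vertex of
\[
Y_j=\{y\pm1:y\in B_j\}\cup\{y\pm2:y\in B_{j-1}\}
\]
has at most $\sqrt\varepsilon\,n$ non-neighbors in $B_j.$ So at most $\varepsilon^{1/4}n$ vertices of $B_j$ have more than $\varepsilon^{1/4}n$ non-neighbors in $Y_j.$ Delete these from $B_j$ to obtain $A_j.$ \hfill$\Box$

\medskip
{\bf Proof of Theorem 1.}
Let $G$ be the graph and $C$ an oriented Hamilton cycle. We may assume that $d\ge n/15.$ Apply Lemma 8 with $\gamma=10^{-4}.$ Cuts are now subpaths of $C,$ and chords are the edges of $G$ not on $C.$

A {\it $j$-cell} is a subpath $y,y+1,\dots,y+5$ of $C$ with both ends in $A_j,$ and its {\it tips} are $y+1$ and $y+4.$ Its tips lie in $V_j,$ and its two middle vertices lie in $V_{j+1}.$ By (a), the cells cover all but at most $15\gamma n$ edges of $C.$

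\medskip
\noindent\textit{Types and weights.}
A vertex has {\it type} $i\in\mathbb Z_3$ if at least $\sqrt n$ of its neighbors $u$ lie on an edge $uu'$ of a cell with $u'\in V_i\cup A.$ Every vertex has a type, since it has at least $(1/15-15\gamma)n$ neighbors in cells. A vertex may have several types, and each vertex of $V_i$ has type $i.$

A vertex is {\it $j$-popular} if it is adjacent to at least $\sqrt n$ tips of $j$-cells. Such a vertex has all three types. By (c), all vertices of $A_j$ are $j$-popular.

Suppose that a cut $(z,z')$ has cost $a\le2$ and that $z'$ has type $i.$ Let $t\in\{0,1,2\}$ satisfy $t\equiv j-i\pmod 3.$ We call $a+t$ a {\it $j$-weight} of the cut. If, in addition, $z$ is adjacent to a tip of a $j$-cell $\Gamma$ disjoint from the cut, we call $(\Gamma,z,z')$ a {\it defect} of weight $a+t.$

\medskip
{\bf Claim.} {\it There is no defect of weight $2.$ There are no two defects of weight $1$ whose cuts are edge-disjoint and whose cells are disjoint from each other and from both cuts. If there is a defect of weight $1,$ then $G$ has an $(n-1)$-cycle.}

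We first extend a defect to a circuit whose cost is the weight $a+t.$ Let $x$ be a tip of $\Gamma$ adjacent to $z,$ and $y$ the end of $\Gamma$ next to $x.$ Start with the cuts $(y,x),(z,z').$ Each further cut is chosen in a new cell, at distance at least $2$ from all cells and cuts already in use. This excludes only $O(1)$ cells at each step.

As $z'$ has type $i,$ we can continue with a cut $(u,u')$ of cost $0,$ where $u'\in V_i\cup A.$ If $u'\in A_l,$ then by (c) we can follow it by any one of
\[
(v+1,v+2)\ \text{ with }v\in A_l,\qquad (v+2,v+1)\text{ or }(v+2,v+3)\ \text{ with }v\in A_{l-1},
\]
where $v$ starts a cell. These cuts have cost $0$ and end in $V_{l+1},V_{l-1},V_l,$ respectively. So in every case we reach $V_i$ at no further cost. Next, $t$ cuts of the form $(v,v+2),$ with $v$ in $A_i,A_{i+1},\dots$ in turn, take us to $V_j.$ By (b) and (c) we can close the circuit with a cut $(v,v+1)$ such that $v\in A_j$ and $v+1$ is adjacent to $y.$

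Do this for the one or two defects in question. Remove all the cuts from $C$ and add the chords. We obtain a $2$-regular subgraph $F$ with $O(1)$ cycles, and the number of vertices it misses is the total weight. It suffices to find a cycle with vertex set $V(F).$

Mark the edges of $F\cap C$ that meet $A.$ Let $A_j'$ be the set of vertices of $A_j$ on marked edges, and form $F^*$ from $F$ by identifying each $A_j'$ to a point. Both ends of any $j$-cell we used keep their outer edges on $C,$ so they lie in $A_j'.$ Hence the ends of the cut placed in that cell are connected in $F^*.$ The ends of a cut $(z,z')$ are then connected in $F^*$ through the rest of its circuit. Since $C$ is connected, so is $F^*.$

Suppose that marked edges $x_1y_1,x_2y_2$ with $y_1,y_2\in A_j$ lie on different cycles and that $x_1y_2,x_2y_1\in E(G).$ Replace the former two edges by the latter two, and mark these. This merges two cycles without changing $F^*$ or the sets $A_j'.$ After $O(1)$ such switches no more are possible.

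Now take any two marked edges $x_1y_1,x_2y_2$ with $y_1,y_2\in A_j.$ By (a)--(c), some marked edge $x_3y_3$ with $y_3\in A_j$ has $y_3$ adjacent to $x_1,x_2$ and $x_3$ adjacent to $y_1,y_2.$ So all three edges lie on one cycle. Thus each $A_j'$ lies on one cycle. As $F^*$ is connected, there is only one cycle, and the Claim follows.

\medskip
\noindent\textit{Three sets of size at least $d-1.$}
Call $z$ {\it $j$-normal} if no cut $(z,z')$ has $j$-weight $1$ or $2.$ Let $S_j$ be the set of vertices that are $j$-popular or $j$-normal. We show that $|S_j|\ge d-1.$

Suppose not. By (a), at least $n/20$ of the $j$-cells $\Gamma=y,\dots,y+5$ have $y-5,y+10\in A_j.$ For each of them choose a neighbor $z\notin S_j$ of $y+1$ with $z\ne y+2.$ Then $z\notin A_j.$ As $G$ has no $(n-2)$-cycle, we never have $z=y+4,$ and we have $z=y+3$ for at most one cell. If $z$ were an internal vertex of one of the two neighboring cells, it would be next to a middle vertex $z'\in V_{j+1}$ of that cell, and $(\Gamma,z,z')$ would be a defect of weight $2.$

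So, with at most one exception, $z$ has distance at least $6$ from $\Gamma.$ Since $z$ is not $j$-normal, there is a defect $(\Gamma,z,z')$ of weight $1$ or $2,$ and by the Claim its weight is $1.$ Since $z$ is not $j$-popular, it is chosen for fewer than $\sqrt n$ cells. Hence each of these defects meets only $O(\sqrt n)$ others, and two of them are disjoint. This contradicts the Claim.

\medskip
\noindent\textit{Local restrictions.}
Call a cut $(z,z')$ {\it exceptional} if, for some $j,$ we have $z\in S_j$ and the cut has $j$-weight $1.$ Then $z$ is $j$-popular. For a popular vertex the cell of a defect can be chosen to avoid any bounded set. So the Claim and the definition of a normal vertex give the following facts for $z\in S_j.$
\begin{itemize}
\item[(R1)] For $a=1,2,3,$ neither of $z\pm a$ has type $j+a.$
\item[(R2)] Any two exceptional cuts share an edge. If $G$ has no $(n-1)$-cycle, there is no exceptional cut.
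\item[(R3)] For $a=1,2,$ if $z$ is $j$-normal or $(z,z\pm a)$ is not exceptional, then the only type of $z\pm a$ is $j+a-1.$
\end{itemize}

The sets $S_j$ are disjoint. Indeed, if $z\in S_j\cap S_{j+1},$ then both of $z\pm1$ have type $j$ by (R1). Both cuts $(z,z\pm1)$ then have $(j+1)$-weight $1,$ contrary to (R2).

Put $S=S_1\cup S_2\cup S_3,$ and let $z\in S_i$ and $z+t\in S_j$ be consecutive vertices of $S$ on $C.$ Suppose that $t\le3.$ A popular vertex has all types, so by (R1) neither vertex is popular. Thus both are normal. If $t\in\{1,3\},$ then (R3) gives $j=i+1$ at $z+2$ and $i=j+1$ at $z+t-2,$ which is impossible modulo $3.$ If $t=2,$ then (R3) gives $i=j$ at $z+1$ and shows that $z+3$ has type $i,$ contrary to (R1). Hence $t\ge4.$

If $i=j$ and $t=4,$ then $z+1$ and $z+3$ have type $i+2$ by (R1). So $(z,z+1)$ and $(z+4,z+3)$ are exceptional, contrary to (R2). Hence $i=j$ implies $t\ge5.$

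If $i\ne j$ and $t\le5,$ then the subpath from $z$ to $z+t$ contains an exceptional cut. Otherwise, for $t=4,$ (R3) would give $i=j$ at $z+2.$ For $t=5,$ (R1) and (R3) would give $j\ne i+1$ at $z+2$ and $i\ne j+1$ at $z+3,$ so again $i=j.$

\medskip
\noindent\textit{The final count.}
The set $S$ divides $C$ into $|S|$ subpaths. Those with both ends in the same $S_j$ have length at least $5.$ There are at least three others. By (R2), all of these have length at least $6,$ except possibly one of length at least $4.$ Therefore
\[
n\ge5|S|+1\ge15(d-1)+1=15d-14.
\]
If $G$ has no $(n-1)$-cycle, there is no exception, and $n\ge5|S|+3\ge15d-12.$ \hfill$\Box$

\medskip
The construction for Theorem 2 needs one more tool. A {\it maze} on a real interval $I$ is a finite rooted tree in which each non-leaf has a left child and a right child. The non-leaves are distinct interior points of $I,$ called {\it sites.} A {\it run} is a path $v_1\cdots v_pv_{p+1}$ from the root to a leaf.

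To {\it perform} the run, sever $I$ immediately to the left or right of each site $v_a,$ according as $v_{a+1}$ is its left or right child. This leaves $v_a$ attached on one side and creates a loose end on the other. For $a<p,$ join this loose end to $v_{a+1}.$ The run is {\it open} if no closed curve is created.

{\bf Lemma 9.} {\it There are two mazes on one interval, with no common site and each having an open run, such that performing an open run of the first together with an open run of the second always creates a closed curve.}

{\bf Proof.} An open run turns $I$ into two arcs. The arc containing the last loose end, oriented towards that end, is the {\it tail.} We may extend a run by replacing its leaf by a new site $v$ with two new leaves. If $v$ is on the tail, then exactly one extension is open, namely the one that severs the tail just after $v.$ Its tail covers the same part of $I,$ with the portion after $v$ reversed. If $v$ is not on the tail, then both extensions are open, and each of their tails contains an interval next to $v.$

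Suppose that the tails of two open runs, one from each maze, share an interval $I'$ free of sites. Extending one run by a site in $I'$ and shrinking $I'$ if necessary, we may assume that the tails traverse $I'$ in opposite directions. Choose $u<u'<v<v'$ in $I'.$ Always taking the open extension, extend the run whose tail goes rightwards by $u$ and then $v,$ and the other run by $v'$ and then $u'.$

The first run joins the loose end to the right of $u$ to $v,$ and leaves $v$ attached on its right. The second joins the loose end to the left of $v'$ to $u',$ and leaves $u'$ attached on its left. Together they turn $(u,u']\cup[v,v')$ into a closed curve. We say that we have {\it tied} the two runs, and we keep their names for their open extensions. We take $[u,v']$ very short and put no later site in it, so the closed curve survives all later extensions.

Now let $I=[0,4].$ Begin with the single site $3$ in the first maze and the single site $2$ in the second. The first has runs $\lambda,\rho$ with tails $[0,3),(3,4],$ and the second has runs $\lambda',\rho'$ with tails $[0,2),(2,4].$ Tie $\lambda$ to $\lambda',$ tie $\lambda$ to $\rho',$ and tie $\rho$ to $\rho'.$ Finally, extend $\rho$ by a site in $(0,2),$ and tie each of the two resulting open runs to $\lambda'.$ \hfill$\Box$

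\medskip
{\bf Proof of Theorem 2.}
By (1) we may assume that $k$ is large. Put
\[
h=d-1,\qquad b=2\lceil k^{2/3}\rceil,\qquad m=\Big\lceil\frac{k+1}{4b}\Big\rceil\ge2,
\]
\[
q=2mb,\qquad w=mb+1,\qquad \ell=3mb+3b.
\]
Then $k<2q=k+O(b)$ and $\gcd(w,2q)=1.$ The graph $G$ consists of disjoint paths and an independent set of {\it hubs,} which is divided into {\it classes.} Each path vertex has a class as its {\it target} and is joined to all hubs of that class.

\medskip
\noindent\textit{Construction of the classes.}
Take {\it main classes} $T_p$ for $p\in\mathbb Z_{2q},$ with $|T_0|=h+1$ and $|T_p|=h$ otherwise. For all multiples $i,j$ of $b$ with $0\le i<2q$ and $i<j\le i+(m+1)b,$ take a copy $M_{i,j},Q_{i,j}$ of the pair of mazes in Lemma 9. Give each site its own {\it site class} of $h$ hubs. The class of the root of a maze is its {\it entrance.}

For $p\in\mathbb Z_{2q},$ let $E_p$ be the entrance of $M_{p,p+b}$ if $b\mid p,$ and let $E_p=T_p$ otherwise. To each leaf we assign an existing class, according to the run that ends there:
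\[
\begin{array}{c|c|c}
\text{maze}&\text{open run}&\text{other run}\\ \hline
Q_{i,j}&E_{j+q}&E_j\\
M_{i,j},\ j<i+(m+1)b&\text{entrance of }M_{i,j+b}&T_{i+q}\\
M_{i,j},\ j=i+(m+1)b&T_i&T_{i+q}
\end{array}
\]
Each class has a {\it position} in $\mathbb Z_q.$ This is $p$ for $T_p,$ $i$ for the site classes of $M_{i,j},$ and $j$ for the site classes of $Q_{i,j}.$ Thus the classes of a site and of its children have the same position.

\medskip
\noindent\textit{Construction of the long paths.}
Lay the intervals of all the pairs of mazes side by side, and list the hubs of the site classes in the order of their sites. Between any two consecutive hubs put a path whose ends are joined to them. Put one more path before the first hub and one after the last, each joined to that hub at one end. These {\it long paths} have order $2k+2+q$ each, and together with the site hubs they form a single path, the {\it chain.}

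For a hub in the class of a site $v,$ the $k+1$ vertices before it have the class of the left child of $v$ as their target, and the $k+1$ vertices after it have the class of the right child. Each end of the chain has target $T_0,$ and the next $k$ vertices have target $T_1=E_1.$ Give the remaining vertices main classes as targets, in such a way that the positions of the targets of consecutive vertices of a long path differ by at most $1.$

\medskip
\noindent\textit{Construction of the short paths.}
For each $p\in\{0,\dots,2q-1\}$ take $h$ {\it short paths} $v_0v_1\cdots v_\ell$ of {\it index} $p.$ Let $i$ be the largest multiple of $b$ not exceeding $p.$ Let $j=j(t)$ be the largest multiple of $b$ not exceeding $p+\min(t,w+b).$ The target of $v_t$ is
\[
\begin{cases}
T_p,&\text{if }t=0,\\
E_{p+1},&\text{if }0<t<b,\\
\text{the entrance of }Q_{i,j},&\text{if }b\le t\le\ell-b\text{ and }j\le p+w,\\
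E_j,&\text{if }b\le t\le\ell-b\text{ and }j>p+w,\\
E_{p+w+1},&\text{if }\ell-b<t<\ell,\\
T_{p+w},&\text{if }t=\ell.
\end{cases}
\]
This completes the list of edges. The target of $v_t$ has position within $b$ of $p+\min(t,w).$ Hence every short or long path has the following property.
\begin{itemize}
\item[(P)] If two of its vertices are $t$ steps apart, then the positions of any hubs adjacent to them have distance at most $t+2b$ in $\mathbb Z_q.$
\end{itemize}

\medskip
\noindent\textit{Verification of the order and the minimum degree.}
There are $O(m^2h)$ long paths, so
\[
|G|=2qh(\ell+2)+O(m^2hk)=h\big(\tfrac34k^2+O(k^{5/3})\big).
\]
We reach any larger order $n$ by lengthening the middle part of one long path.

Each path vertex has degree at least $h+1=d,$ with equality for $v_0$ when $p\ne0.$ Each main hub is adjacent to at least $2h\ge d$ ends of short paths. Each site class is the target of at least $h$ vertices; for the entrance of $Q_{i,j},$ take $p=i+b-1$ and $t=\max(b,j-p).$ A site hub has two further neighbors on the chain. Thus $\delta(G)=d.$

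\medskip
\noindent\textit{Verification of Hamiltonicity.}
Regard the main classes as vertices, each short path of index $p$ as an edge $T_pT_{p+w},$ and the chain as a loop at $T_0.$ This multigraph is connected because $\gcd(w,2q)=1,$ and $T_p$ has degree $2|T_p|$ in it. An Euler tour, using a new hub at each visit to a class, gives a Hamilton cycle of $G.$ In particular, $G$ has as many paths as hubs.

The {\it baseline} of an end of a path is the class of the hub next to it on this cycle. Each class $U$ is the baseline of $2|U|$ ends.

\medskip
\noindent\textit{Tokens and moves.}
Suppose that a cycle $Z$ misses exactly $s$ vertices, where $1\le s\le k.$ Then $Z$ meets every long path, and it avoids at most one short path since $2\ell>k.$ Deleting the hubs from $Z$ leaves as many segments as $Z$ has hubs.

For each end of a path met by $Z,$ consider the segment nearest to that end. The edge of $Z$ leaving this segment on that side is the {\it token} of the end. If the segment is a single vertex, we assign its two edges to its two sides arbitrarily. The {\it cost} of the token is the number of vertices missed between the end and the segment. A token is a {\it move} if it has positive cost or if its hub is not in the baseline class. We view a move as an arc from the baseline class to the class of its hub.

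We give each move an integer {\it displacement,} congruent modulo $q$ to the change of position. A move from a site class goes to the class of a child and has displacement $0.$ These moves form no directed cycle. The moves from main classes are as follows, where $p,i,j$ in (M2)--(M5) refer to the short path concerned.
\[
\begin{array}{c|l|l}
&\text{move}&\text{displacement}\\ \hline
\text{(M1)}&T_a\to E_{a+1}&1\\
\text{(M2)}&T_p\to E_j&j-p\\
\text{(M3)}&T_{p+w}\to E_j&j-p-w\\
\text{(M4)}&T_p\to\text{entrance of }Q_{i,j}&j-p\\
\text{(M5)}&T_{p+w}\to\text{entrance of }Q_{i,j}&j+q-p-w\\
\text{(M6)}&\text{cost above }\ell-b\text{ on a short path}&w,\ w+1,\ q-w\text{ or }q-w+1
\end{array}
\]
Each of these displacements is positive and at most the cost. For (M2) and (M4) this follows from $p<j(t)\le p+t.$ In (M3) the displacement is at most $b$ and the cost is at least $b.$ In (M5) the displacement is at most $q,$ while $t<w+b$ gives cost $\ell-t>q.$ In (M6) the cost exceeds the displacement by more than $q.$

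\medskip
\noindent\textit{The cycle $Z$ meets every path.}
Suppose that $Z$ avoids a short path of index $p.$ Counting segments leaves two cases. In the first, $Z$ misses one hub and has one segment in every other path; we then take the class of the missed hub twice as a {\it source,} and put $t=0.$ In the second, $Z$ contains all hubs and exactly one path has two segments. Their facing ends are $t\ge1$ steps apart and are joined by $Z$ to hubs, whose classes we take as the two sources.

Count the edges of $Z$ at a class $U.$ The out-degree of $U$ in the digraph of moves, minus its in-degree, equals the number of sources equal to $U$ minus the number of classes among $T_p,T_{p+w}$ equal to $U.$ So there are two arc-disjoint directed walks, possibly trivial, leading from the two sources to $T_p$ and $T_{p+w}.$ The positions of these last two classes have distance $q-w=mb-1.$ If $s'$ is the total cost of the moves, then (P) gives $mb-1\le t+2b+s'.$ Hence
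\[
s\ge(\ell+1)+(t-1)+s'\ge\ell+mb-1-2b=2q+b-1>k,
\]
a contradiction.

\medskip
\noindent\textit{The moves form one cycle.}
It follows that $Z$ contains all hubs and has exactly one segment in each path. So the moves have total cost $s,$ and each class has equal in-degree and out-degree. The moves therefore split into directed cycles, and the displacement of each cycle is a positive multiple of $q.$ Since $1\le s<2q,$ they form a single directed cycle $K$ of displacement $q,$ and (M6) does not occur.

Thus $K$ winds exactly once around $\mathbb Z_q.$ In particular, distinct main classes on $K$ have distinct positions, and no class on $K$ has a position that a move of $K$ jumps over. If $b\nmid p,$ then $K$ can enter $T_p$ only from $T_{p-1}.$ For the maze $Q_{i,j}$ we obtain two facts.
\begin{itemize}
\item[(K1)] If $K$ enters $Q_{i,j}$ by (M4), then $K$ contains $T_p,T_{p-1},\dots,T_i.$
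\item[(K2)] If $K$ enters $Q_{i,j}$ by (M5), then $K$ contains no class of position $i.$ Indeed, $p+w\le i+(m+1)b<i+q<j+q.$
\end{itemize}

If $K$ enters a maze, it does so once and follows a run. At each site class on that run exactly one token leaves. All other tokens with this baseline stay at their own hubs on the chain, so the arriving token is attached to the hub that was vacated. At all other site classes the chain is intact. Hence, on the interval of a pair of mazes, $Z$ is obtained by performing the runs that $K$ follows. A closed curve would be a cycle contained in $Z$ with no main hub, which is impossible. Lemma 9 now gives a third fact.
\begin{itemize}
\item[(K3)] If $K$ enters exactly one of $M_{i,j}$ and $Q_{i,j},$ then its run there is open. If it enters both, then the two runs are not both open.
\end{itemize}

\medskip
\noindent\textit{Exclusion of the forbidden lengths.}
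Every run of $K$ in a maze $M_{i,j}$ is open. For otherwise $K$ contains $T_{i+q},$ and by (K3) it enters $Q_{i,j}.$ By (K2) it does so by (M4), and then by (K1) it contains $T_i$ too. But $T_i$ and $T_{i+q}$ have the same position. Consequently, whenever $K$ reaches $E_a,$ the first main class from there on is $T_a.$ Moreover, for $b\mid i$ it reaches $T_i$ only after passing through all the mazes $M_{i,j}.$

If $K$ enters $Q_{i,j}$ by (M4), then by (K1) it also has an open run in $M_{i,j}.$ By (K3) its run in $Q_{i,j}$ is not open, so it goes on to $E_j.$ If $K$ enters $Q_{i,j}$ by (M5), then by (K2) it avoids $M_{i,j}.$ By (K3) its run is open, so it goes on to $E_{j+q}.$

In each of the cases (M1)--(M5), therefore, the subscript of the next main class on $K$ exceeds that of the present one by exactly the displacement, modulo $2q.$ Summing around $K$ gives $q\equiv0\pmod{2q}.$ This contradiction shows that $Z$ does not exist. \hfill$\Box$

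\medskip
{\bf Proof of Theorem 3.}
Let $\varepsilon>0$ and let $n$ be large. We may assume that $\delta(G)>4\varepsilon n.$ The pattern $H$ given by Lemma 4 realizes none of $1,\dots,k.$ Lemma 6 gives $r\ge k+1.$ By Lemma 7, two sink vertices at distance $t$ in a window satisfy $2t-4\ge k+1.$ So the subpaths of order $\lceil(k+5)/2\rceil$ starting at the sink vertices are disjoint. By (2),
\[
|H|\ge\frac{k+5}{2}\sum_{j=1}^r|T_j|\ge\frac{(k+1)(k+5)}2\Big(\frac{\delta(G)}n-4\varepsilon\Big)|H|.
\]
Since $\varepsilon$ is arbitrary, the theorem follows. \hfill$\Box$

\section{Open problems}

Our lower bounds rest on sampling, and so they say nothing about small degrees.

{\bf Problem 2.} Find the least $d_0$ such that $f(d)=15d-14$ for all $d\ge d_0.$

Zhan's bound for $g(d,k)$ is exact for $k=2$ and large $d$ by Theorem 1, but not for large $k$ by Theorem 2.

{\bf Problem 3.} For each $k\ge3,$ determine the asymptotic behavior of $g(d,k)/d$ as $d\to\infty.$ Is the coefficient $3/4$ in Theorem 2 best possible?

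By Theorem 3, this coefficient cannot be reduced below $1/2.$

{\bf Question 4.} Is there an absolute constant $c$ such that every Hamiltonian graph of order $n$ and minimum degree $d\ge3$ has an $(n-s)$-cycle with $1\le s\le c\sqrt{n/d}\,$?

Theorem 3 gives a positive answer when $n$ is large in terms of $n/d.$ For $d=3,$ Gir\~ao, Kittipassorn and Narayanan [4] found a second cycle of length $n-O(n^{4/5}),$ and Wang, Yang, Yu and Zheng [8] improved this to $n-O(n^{2/3}).$ In both results the second cycle may be a Hamilton cycle.

\section*{\normalsize Declaration of AI Use}

The proofs and the text of this paper were produced by an AI system.

\end{document}
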